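\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cqfd}{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of existence for Markovian superquadratic BSDEs with an unbounded semi-continuous terminal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{MR}, Masiero and Richou state an existence theorem, with a pointwise bound on $Z$, for Markovian superquadratic BSDEs whose terminal condition is unbounded and only semi-continuous. We give a short proof that uses only the theory of Lipschitz BSDEs. It needs one assumption fewer on the generator and allows a faster growth of the terminal condition. The statement requires one correction: the terminal function must be taken upper semi-continuous, which is what the original proof uses. We show that the theorem is false for lower semi-continuous functions, for which it was printed.
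\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) were solved by Pardoux and Peng \cite{PP90} for Lipschitz generators. Generators with quadratic growth in $z$ were then treated in \cite{Kob} for bounded terminal conditions and in \cite{BH} for unbounded ones. Beyond quadratic growth there is no comparable theory: Delbaen, Hu and Bao \cite{DHB} showed that existence and uniqueness may both fail for a bounded terminal condition. They also showed that existence can be recovered for Markovian systems such as
\begin{eqnarray}
X_t&=&x+\int_0^t b(s,X_s)ds+\int_0^t\sigma(s)dW_s,\label{SDE}\\
Y_t&=&g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)ds-\int_t^T Z_sdW_s.\label{BSDE}
\end{eqnarray}
Suppose that $f$ grows like $\abs z^{l+1}$, with $l>1$, and $g$ like $\abs x^{p}$. The article \cite{DHB} deals with $p=0$. Richou \cite{R12} reaches $p<1+1/l$ for locally Lipschitz data; see \cite{MR2} for an infinite dimensional version and \cite{CS} for path-dependent terminal conditions. The main result of \cite{MR}, Theorem 3.6, concerns semi-continuous $g$ with $p<1/l$, and gives a solution for which $Z_t$ is at most of order $(T-t)^{-1/(l+1)}$.

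The proof in \cite{MR}, the only one we know of, starts from the existence theorem of \cite{R12}. It bounds $Z$ by a recursion on three sequences of constants, and then removes several nested approximations with the help of exponential moments. The purpose of this note is to do without all these tools. There are two points.
\begin{itemize}
\item \emph{The a priori estimate closes in one step.} Under the probability that linearizes the BSDE, let $I$ be the conditional expectation of $\int_t^T\abs{Z_s}^{l+1}ds$. The BSDE bounds $I$ by the $p$-th moment of $X$. The drift of $X$ is of order $\abs Z^l$, so this moment is bounded in turn by $I^{pl/(l+1)}$. The exponent is less than $1$ exactly when $p<1+1/l$, and Young's inequality concludes.
\item \emph{One approximating sequence is enough.} We regularize $b$, $f$ and $g$ at the same time. The corresponding $Y^n$ decrease up to an error of order $1/n$, and the $Z^n$ converge by It\^o's formula. Only bounded drifts enter Girsanov's theorem.
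\end{itemize}
As a by-product, the condition $p<1/l$ becomes $p<1+1/l$, and Assumption (B.2) of \cite{MR} turns out to follow from the others.

One word of the statement has to be changed. In \cite{MR}, $g$ is assumed to be \emph{lower} semi-continuous, but it is approximated by its sup-convolutions, which converge to $g$ only if $g$ is \emph{upper} semi-continuous. No proof can cover the printed version: Proposition \ref{prop-lsc} gives data that satisfy all its assumptions and for which there is no solution in $\mathcal S^2\times\mathcal M^2$. We prove the upper semi-continuous version. More generally, for an arbitrary $g$ we solve the equation with $g$ replaced by its upper semi-continuous envelope.

Several ideas are taken from earlier work. Bounding $Z_t$ by a time average of its future values under the linearizing probability, and approximating $g$ from one side, go back to \cite{DHB,R11,MR}. The truncations in $z$ and in $x$ are those of \cite{R12}. The quantity $I$ appears in \cite{MR}, and its analytic counterpart is central to the adjoint method for Hamilton--Jacobi equations \cite{Ev,CG}. For the model equation $u_t-\Delta u+\abs{\nabla u}^{l+1}=0$, gradient bounds and existence results with unbounded data can be found in \cite{BV}.

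Section 2 contains the a priori estimates, for smooth data, and Section 3 the existence theorem. The counterexample, which is not used in the proof, is treated in the appendix.

\paragraph{Notations}
$W$ is a $d$-dimensional Brownian motion, $(\mathcal F_t)$ its augmented filtration and $\E_t=\E[\,\cdot\,|\mathcal F_t]$. We write $Y\in\mathcal S^2$ if $Y$ is adapted, continuous and $\E[\sup_t\abs{Y_t}^2]<\infty$, and $Z\in\mathcal M^2$ if $Z$ is predictable and $\E\int_0^T\abs{Z_t}^2dt<\infty$. The definition of a solution to (\ref{BSDE}) includes the almost sure integrability in time of $f(s,X_s,Y_s,Z_s)$. Gradients of real functions and the variable $z$ are row vectors, and a dot denotes the scalar product. We set
$$\jp x=1+\abs x,\qquad X_t^*=\sup_{t\le s\le T}\jp{X_s}.$$
For a bounded predictable process $V$, $\Q^V$ is the probability given by Girsanov's theorem under which $W^V=W-\int_0^\cdot V_sds$ is a Brownian motion, and $\E^V_t$ is the associated conditional expectation. Its density is square integrable, so integrals of elements of $\mathcal M^2$ against $W^V$ are $\Q^V$-martingales. The letters $c,C$ stand for positive constants that depend only on $T$, $d$ and the constants $K,\lambda,\varepsilon,l,r,p$ introduced below.

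\section{A priori estimates on $Y$ and $Z$}

We fix $l>1$, $0\le r<1/l$, $0\le p<1+1/l$, $K>0$, $\lambda\ge0$, $\varepsilon>0$, and put $q=1+r$. Thus $p$ and $q$ are both smaller than $1+1/l<2$. The inequalities below are required for all values of the variables.

\paragraph{Assumption (F.1).}
The functions $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\to\R^{d\times d}$ are continuous, $\abs{b(t,0)}+\abs{\sigma(t)}\le K$ and $\abs{b(t,x)-b(t,x')}\le K\abs{x-x'}$.

\paragraph{Assumption (F.2).}
The derivatives $\nabla b$ (in $x$) and $\sigma'$ exist and, for every row vector $\eta$,
$$\abs{\eta\sigma(t)\cdot\eta\big(\nabla b(t,x)\sigma(t)-\sigma'(t)\big)}\le\lambda\abs{\eta\sigma(t)}^2.$$

\paragraph{Assumption (B.1).}
The real function $f$ is continuous, $\abs{f(t,0,0,0)}\le K$ and
$$\abs{f(t,x,y,z)-f(t,x',y',z')}\le K\Big((\jp x^r+\jp{x'}^r)\abs{x-x'}+\abs{y-y'}+(1+\abs z^l+\abs{z'}^l)\abs{z-z'}\Big).$$

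\paragraph{Assumption (B.3).}
The gradient $\nabla_zf$ exists and $f(t,x,y,z)-z\cdot\nabla_zf(t,x,y,z)\le K-\varepsilon\abs z^{l+1}$.

\paragraph{Assumption (TC).}
The function $g:\R^d\to\R$ satisfies $\abs{g(x)}\le K\jp x^p$.

\begin{rem}
Up to the names of the constants, the first four assumptions are those of \cite{MR}, whose labels we keep, and (TC) is the growth condition in their (TC.2). Our $r$ and $p$ are their $r_f$ and $p_g$. Their Assumption (B.2), in its strongest form (c), is the conclusion of the next lemma.
\end{rem}

\begin{lem}\label{lem-f}
Under (B.1) and (B.3),
$$c\abs z^{l+1}-C(\jp x^q+\abs y)\le f(t,x,y,z)\le C(\jp x^q+\abs y+\abs z^{l+1}).$$
\end{lem}

\paragraph*{Proof of the lemma}
By (B.1), $\abs f\le C(\jp x^q+\abs y+\abs z^{l+1})$. By (B.3), the derivative of $s\mapsto f(t,x,y,sz)/s$ is at least $\varepsilon s^{l-1}\abs z^{l+1}-K/s^2$. Integrating over $[\theta,1]$, and using the bound on $\abs f$ at the point $\theta z$, we get
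$$f(t,x,y,z)\ge\Big(\frac\varepsilon l(1-\theta^l)-C\theta^l\Big)\abs z^{l+1}-\frac C\theta(\jp x^q+\abs y).$$
It remains to fix $\theta>0$ small enough.\cqfd

\begin{lem}\label{lem-X}
Under (F.1), for every bounded predictable $V$ and $0\le k\le3$,
$$\E_t^V\big[(X_t^*)^k\big]\le C\jp{X_t}^k+C\,\E^V_t\Big[\Big(\int_t^T\abs{V_s}ds\Big)^k\Big].$$
\end{lem}

\paragraph*{Proof of the lemma}
Write $dW=dW^V+Vds$ in (\ref{SDE}). Gronwall's lemma gives
$$X_t^*\le C\Big(\jp{X_t}+\int_t^T\abs{V_s}ds+\sup_{t\le s\le T}\Big|\int_t^s\sigma(u)dW^V_u\Big|\Big),$$
and the conditional moments of the last term are bounded by the Burkholder--Davis--Gundy inequality.\cqfd

In the rest of this section the data are smooth, in the following sense.

\paragraph{Assumption (S).}
The functions $b$, $f$, $g$ are $C^\infty$ in $(x,y,z)$, with jointly continuous derivatives. Every derivative of order at least one is bounded, on each set $\{\abs z\le N\}$ in the case of $f$. Moreover $\nabla_xf$ is bounded on the whole space.

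\medskip
The only result on BSDEs that we quote is the classical one for smooth Lipschitz data, see \cite{PP92} and \cite[Sections 2 and 5]{EPQ}. Suppose that (F.1) and (S) hold and that the derivatives of $f$ are bounded globally. Then (\ref{BSDE}) has a unique solution in $\mathcal S^2\times\mathcal M^2$. It is differentiable with respect to the starting point $x$, and $(\nabla Y,\nabla Z)\in\mathcal S^2\times\mathcal M^2$ solves
\begin{equation}\label{lin}
\nabla Y_t=\nabla g(X_T)\nabla X_T+\int_t^T\big(\nabla_xf\,\nabla X_s+\nabla_yf\,\nabla Y_s\big)ds-\sum_{j=1}^d\int_t^T\nabla Z^j_s\,\big(dW^j_s-\partial_{z_j}f\,ds\big),
\end{equation}
where the derivatives of $f$ are taken at $\Theta_s=(s,X_s,Y_s,Z_s)$. Here $\frac d{dt}\nabla X_t=\nabla b(t,X_t)\nabla X_t$ and $\nabla X_0=\mathrm{Id}$. Finally, $Z$ has the continuous version $Z_t=\nabla Y_t(\nabla X_t)^{-1}\sigma(t)$.

\begin{prop}\label{prop-est}
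Assume (F.1), (F.2), (B.1), (B.3), (TC) and (S). Then (\ref{BSDE}) has a solution in $\mathcal S^2\times\mathcal M^2$ with $Z$ bounded and
\begin{equation}\label{est}
\abs{Y_t}+(T-t)\abs{Z_t}^{l+1}\le C\Phi_t,\qquad\text{where }\ \Phi_t=\jp{X_t}^p+(T-t)\jp{X_t}^q.
\end{equation}
The constant $C$ does not depend on the bounds in (S).
\end{prop}

\paragraph*{Proof of the proposition}
\emph{Step 1: an inequality for $Z$.} Let $\chi_N$ be a smooth compactly supported map with $\chi_N(z)=z$ for $\abs z\le N$. In this step $f$ is replaced by $f(t,x,y,\chi_N(z))$, so that the classical result applies. Put $V_s=\nabla_zf(\Theta_s)$ and $\Gamma_{t,s}=\exp\int_t^s\nabla_yf(\Theta_u)du$. For $t\le s\le T$, (\ref{lin}) gives
\begin{equation}\label{rep}
\nabla Y_t=\E^V_t\Big[\Gamma_{t,s}\nabla Y_s+\int_t^s\Gamma_{t,u}\nabla_xf(\Theta_u)\nabla X_u\,du\Big].
\end{equation}
For fixed $s$ and $\omega$, the vector $\eta_t=\nabla Y_s(\nabla X_t)^{-1}$ solves $\eta_t'=-\eta_t\nabla b(t,X_t)$. By (F.2), the derivative of $t\mapsto e^{2\lambda t}\abs{\eta_t\sigma(t)}^2$ is everywhere nonnegative. Hence $\abs{\eta_t\sigma(t)}\le e^{\lambda T}\abs{\eta_s\sigma(s)}=e^{\lambda T}\abs{Z_s}$. We multiply (\ref{rep}) on the right by $(\nabla X_t)^{-1}\sigma(t)$. Since $\Gamma$, $\nabla X$ and $(\nabla X)^{-1}$ are bounded by $C$, we obtain
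\begin{equation}\label{Zineq}
\abs{Z_t}\le C\,\E_t^V\Big[\abs{Z_s}+\int_t^T\abs{\nabla_xf(\Theta_u)}du\Big],\qquad t\le s\le T.
\end{equation}
As $Z_T=\nabla g(X_T)\sigma(T)$, the choice $s=T$ yields $\abs Z\le C(\|\nabla g\|_\infty+\|\nabla_xf\|_\infty)$, a bound independent of $N$. We take $N$ larger than this bound. The truncation is then inactive: $(Y,Z)$ solves (\ref{BSDE}), and $V$ and (\ref{Zineq}) refer to the original $f$.

\emph{Step 2: a lower bound for $Y$.} By Lemma \ref{lem-f}, $f(\Theta_s)\ge U_sY_s-C\jp{X_s}^q$ with $U_s=-C\,\mathrm{sgn}(Y_s)$. It\^o's formula for $e^{\int_0^tU_sds}Y_t$ and Lemma \ref{lem-X} with zero drift give
\begin{equation}\label{low}
Y_t\ge-C\,\E_t\big[(X_t^*)^p+(T-t)(X_t^*)^q\big]\ge-C\Phi_t.
\end{equation}

\emph{Step 3: closing the estimate.} Let $I_t=\E_t^V\int_t^T\abs{Z_s}^{l+1}ds$, which is finite because $Z$ is bounded. We have $\abs V\le C(1+\abs Z^l)$, and $kl/(l+1)<1$ for $k\in\{p,q\}$. So Lemma \ref{lem-X} and the inequalities of H\"older and Jensen give
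\begin{equation}\label{mom}
\E_t^V\big[(X_t^*)^k\big]\le C\jp{X_t}^k+CI_t^{kl/(l+1)},\qquad k\in\{p,q\}.
\end{equation}
Written with $W^V$, the BSDE has generator $f-z\cdot\nabla_zf$. By (B.3), (TC), (\ref{mom}) and Young's inequality,
$$Y_t+\varepsilon I_t\le\E_t^V[g(X_T)]+KT\le C\jp{X_t}^p+CI_t^{pl/(l+1)}\le C\jp{X_t}^p+\frac\varepsilon2I_t.$$
Together with (\ref{low}), this shows that $\abs{Y_t}+I_t\le C\Phi_t$.

We now raise (\ref{Zineq}) to the power $l+1$, apply Jensen's inequality and integrate over $s\in[t,T]$. Since $\abs{\nabla_xf}\le C\jp x^r$ and $r(l+1)\le q$, (\ref{mom}) gives
$$(T-t)\abs{Z_t}^{l+1}\le CI_t+C(T-t)\E_t^V\big[(X_t^*)^q\big]\le CI_t+C(T-t)\jp{X_t}^q\le C\Phi_t.$$
By continuity, (\ref{est}) holds almost surely for all $t$ at once.\cqfd

\section{The existence result}

Let $g^*(x)=\inf_{\rho>0}\sup_{\abs{u-x}<\rho}g(u)$ be the upper semi-continuous envelope of $g$.

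\begin{thm}\label{main}
Assume (F.1), (F.2), (B.1), (B.3) and (TC). If $g$ is upper semi-continuous, then (\ref{BSDE}) has a solution $(Y,Z)\in\mathcal S^2\times\mathcal M^2$ such that, for all $t\in[0,T)$,
\begin{equation}\label{Zbound}
\abs{Z_t}\le\frac{C\big(1+\abs{X_t}^{p/(l+1)}\big)}{(T-t)^{1/(l+1)}}+C\abs{X_t}^{(r+1)/(l+1)},
\end{equation}
and $\E\int_0^T\abs{Z_s}^{l+1}ds<\infty$. For an arbitrary $g$, the same conclusions hold with the terminal condition $g^*(X_T)$.
\end{thm}

\paragraph*{Proof of Theorem \ref{main}}
It suffices to prove the last assertion.

\emph{Step 1: the approximating sequence.} The function $G(x)=g(x)\jp x^{-p}$ is bounded by $K$. Its sup-convolutions $G_n(x)=\sup_u\{G(u)-n\abs{x-u}\}$, $n\ge1$, are $n$-Lipschitz, bounded by $K$, and decrease to $G^*$. Therefore
$$\xi_n:=G_n(X_T)\jp{X_T}^p\ \downarrow\ g^*(X_T).$$
Let $\pi_n$ be the projection onto the centered ball of radius $n$. We define $b_n$, $f_n$, $g_n$ by convolving
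$$b(t,x),\qquad f(t,\pi_nx,y,z),\qquad G_n(x)\jp{\pi_nx}^p$$
in their space variables with smooth probability densities supported in the centered ball of radius $n^{-2}$.

These data satisfy (S). They also satisfy the five other assumptions, with constants independent of $n$. This is clear for (F.1), (B.1) and (TC). It holds for (F.2) because $\nabla b_n$ is an average of values of $\nabla b$. For (B.3), $f_n-z\cdot\nabla_zf_n$ is an average over $\abs w\le1$ of terms
$$f(\cdot,z-w)-z\cdot\nabla_zf(\cdot,z-w)\le K-\varepsilon\abs{z-w}^{l+1}+\abs{\nabla_zf(\cdot,z-w)}\le C-\frac\varepsilon2\abs z^{l+1}.$$

Let $X^n$ solve (\ref{SDE}) with drift $b_n$, and let $(Y^n,Z^n)$ be given by Proposition \ref{prop-est} for the data $(b_n,f_n,g_n)$. The noise is additive and $\abs{b_n-b}\le Kn^{-2}$, so $\abs{X^n-X}\le Cn^{-2}$ by Gronwall's lemma. Thus (\ref{est}) holds with the original process $X$:
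\begin{equation}\label{estn}
\abs{Y^n_t}+(T-t)\abs{Z^n_t}^{l+1}\le C\Phi_t\le C\jp{X_t}^2.
\end{equation}
In particular, with $\mu(s)=(T-s)^{-l/(l+1)}$, which is integrable, and $a=l\max(p,q)/(l+1)<1$,
\begin{equation}\label{drift}
1+\abs{Z_s^n}^l\le C\mu(s)\jp{X_s}^a.
\end{equation}

We regard $(Y^n,Z^n)$ as an approximate solution of the original equation. With $\Theta^n_s=(s,X_s,Y^n_s,Z^n_s)$ and $R^n_s=f_n(s,X^n_s,Y^n_s,Z^n_s)-f(\Theta^n_s)$,
\begin{equation}\label{approx}
Y^n_t=Y^n_T+\int_t^T\big(f(\Theta^n_s)+R^n_s\big)ds-\int_t^TZ^n_sdW_s,
\end{equation}
and we claim that
\begin{equation}\label{err}
\abs{Y^n_T-\xi_n}\le\frac Cn\jp{X_T}^3,\qquad\abs{R^n_s}\le\frac Cn\mu(s)\jp{X_s}^3.
\end{equation}
Indeed, the convolution and the replacement of $X$ by $X^n$ move the arguments by at most $Cn^{-2}$. The relevant local Lipschitz constants are at most $Cn\jp x^2$ for the terminal function and $C(\jp x+\abs z^l)$ for the generator. The projection changes either function by at most $C\jp x^2\mathbf 1_{\abs x>n}\le C\jp x^3/n$. Adding these errors and using (\ref{drift}) gives (\ref{err}).

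\emph{Step 2: convergence of $Y^n$.} Let $m\ge n$, $\delta Y=Y^m-Y^n$ and $\delta Z=Z^m-Z^n$. By (B.1) we can write $f(\Theta^m)-f(\Theta^n)=U\delta Y+V\cdot\delta Z$, with $U$, $V$ predictable, $\abs U\le K$ and $\abs V\le K(1+\abs{Z^m}^l+\abs{Z^n}^l)$. The process $V$ is bounded, and $\int_t^T\abs{V_s}ds\le C(X_t^*)^a$ by (\ref{drift}). By Lemma \ref{lem-X}, $\E_t^V[(X_t^*)^3]$ is finite and at most $C\jp{X_t}^3+C\E^V_t[(X^*_t)^{3a}]$. As $a<1$, Young's inequality shows that it is at most $C\jp{X_t}^3$. Now we solve the linear equation for $\delta Y$ under $\Q^V$, and use $\xi_m\le\xi_n$ and (\ref{err}):
\begin{equation}\label{mono}
Y^m_t-Y^n_t\le C\,\E^V_t\Big[(\delta Y_T)^++\int_t^T\abs{R^m_s-R^n_s}ds\Big]\le\frac Cn\jp{X_t}^3.
\end{equation}
By continuity this holds almost surely for all $t$ and all $m\ge n$. Letting $m$ and then $n$ tend to infinity, we get $\limsup_mY^m_t\le\liminf_nY^n_t$. So $Y_t=\lim_nY^n_t$ exists for every $t\in[0,T]$. Moreover $\abs{Y_t}\le C\jp{X_t}^2$ and $Y_T=g^*(X_T)$.

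\emph{Step 3: convergence of $Z^n$.} By (B.1), (\ref{estn}) and (\ref{err}),
\begin{equation}\label{dom}
\abs{f(\Theta^n_s)}+\abs{R^n_s}\le C\jp{X_s}^3/(T-s).
\end{equation}
For $T'<T$, It\^o's formula for $\abs{\delta Y}^2$ gives
$$\E\int_0^{T'}\abs{\delta Z_s}^2ds\le\E\abs{\delta Y_{T'}}^2+\frac C{T-T'}\,\E\int_0^{T'}\abs{\delta Y_s}\jp{X_s}^3ds,$$
which tends to $0$ as $m,n\to\infty$ by dominated convergence. On the other hand $\abs{Z^n_s}^2\le C(T-s)^{-2/(l+1)}\jp{X_s}^2$, and this bound is integrable on $[0,T]\times\Omega$ because $l>1$. Hence $Z^n$ converges in $\mathcal M^2$ to some $Z$.

Along a subsequence, $Z^n\to Z$ almost everywhere, and $\int_0^\cdot Z^ndW\to\int_0^\cdot ZdW$ uniformly, almost surely. Then (\ref{Zbound}) follows from (\ref{estn}), after setting $Z=0$ on a negligible predictable set. Put $\Theta_s=(s,X_s,Y_s,Z_s)$. By (\ref{err}), (\ref{dom}) and dominated convergence, almost surely,
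\begin{equation}\label{local}
Y_t=Y_{T'}+\int_t^{T'}f(\Theta_s)ds-\int_t^{T'}Z_sdW_s,\qquad0\le t\le T'<T.
\end{equation}

\emph{Step 4: the terminal time.} By Lemma \ref{lem-f} and (\ref{estn}), $f(\Theta^n_s)\ge-C(X^*_0)^2$. So Fatou's lemma applies in (\ref{approx}), path by path, and gives
\begin{equation}\label{fatou}
Y_t\ge g^*(X_T)+\int_t^Tf(\Theta_s)ds-\int_t^TZ_sdW_s,\qquad0\le t\le T.
\end{equation}
Take $t=0$, use $f(\Theta_s)\ge c\abs{Z_s}^{l+1}-C(X_0^*)^2$ and take expectations. We find $\E\int_0^T\abs{Z_s}^{l+1}ds<\infty$, and hence $\int_0^T\abs{f(\Theta_s)}ds<\infty$ almost surely. Now (\ref{fatou}) shows that $\liminf_{t\to T}Y_t\ge g^*(X_T)$. Conversely, (\ref{mono}) gives $Y_t\le Y^n_t+C\jp{X_t}^3/n$, so
$$\limsup_{t\to T}Y_t\le Y^n_T+\frac Cn\jp{X_T}^3\xrightarrow[n\to\infty]{}g^*(X_T).$$
Thus $Y$ is continuous on $[0,T]$ and belongs to $\mathcal S^2$. Letting $T'\to T$ in (\ref{local}) completes the proof.\cqfd

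Theorem \ref{main} applies to a lower semi-continuous $g$ as soon as $g^*(X_T)=g(X_T)$ almost surely. This condition cannot be dropped, and in the model case it is necessary.

\begin{prop}\label{prop-lsc}
Let $b=0$, $\sigma=\mathrm{Id}$, $f(t,x,y,z)=\abs z^{l+1}$, and let $g$ be bounded and lower semi-continuous. Then (\ref{BSDE}) has a solution in $\mathcal S^2\times\mathcal M^2$ if and only if $g^*=g$ Lebesgue-almost everywhere. In particular it has none when $g$ is the indicator function of a dense open set of finite measure.
\end{prop}

These data satisfy all the assumptions of \cite[Theorem 3.6]{MR}, with $p_g=r_f=0$.

\begin{rem}
Lower semi-continuity is the right assumption for generators of the opposite sign. If $f-z\cdot\nabla_zf\ge\varepsilon\abs z^{l+1}-K$ holds in place of (B.3), we apply Theorem \ref{main} to $-f(t,x,-y,-z)$ and $-g$, and change the sign of the solution. All the conclusions then hold for lower semi-continuous $g$. This is the sign convention of \cite{DHB}.
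\end{rem}

\appendix
\section{Appendix}
\subsection{Proof of Proposition \ref{prop-lsc}}

Here $X=x+W$, so the law of $X_T$ is equivalent to Lebesgue measure, and the condition is sufficient by Theorem \ref{main}. Conversely, let $(Y,Z)\in\mathcal S^2\times\mathcal M^2$ be a solution. Put $\nu=1+1/l<2$. The idea is that steering $X$ to a prescribed point costs little, because $\nu<2$.

Fix $t<T$, $u\in\R^d$ and $h>0$. Let $\gamma_s$ be the density of $W_s$, and let $\Q$ be the probability whose density is proportional to $\gamma_h(u-X_T)$. This density is positive and bounded. Under $\Q$, the process $X$ is on $[0,T]$ a Brownian bridge that reaches $u$ at time $T+h$, and
$$\tilde W=W-\int_0^\cdot V_sds,\qquad V_s=\frac{u-X_s}{T+h-s},$$
is a Brownian motion. The integral $\int Zd\tilde W$ is a $\Q$-martingale since the density is bounded. From $\abs z^{l+1}-z\cdot v\ge-\abs v^\nu$ and the BSDE we deduce
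$$Y_t\ge\E_t^\Q[g(X_T)]-\E^\Q_t\int_t^T\abs{V_s}^\nu ds.$$
Under $\Q$ and given $\mathcal F_t$, $V_s$ is Gaussian with mean $V_t$ and covariance at most $(T-s)^{-1}\mathrm{Id}$. Moreover, the conditional law of $X_T=u-hV_T$ tends to the Dirac mass at $u$ as $h\to0$. Since $g$ is bounded and lower semi-continuous, we obtain, almost surely,
$$Y_t\ge g(u)-C\abs{u-X_t}^\nu(T-t)^{1-\nu}-C(T-t)^{1-\nu/2}.$$
This holds simultaneously for all $u$ in a countable set $D$, which we choose so that $\{(u,g(u)):u\in D\}$ is dense in the graph of $g$. Letting $u\to X_T$ in $D$ with $g(u)\to g^*(X_T)$, we get
$$Y_t\ge g^*(X_T)-C\abs{W_T-W_t}^\nu(T-t)^{1-\nu}-C(T-t)^{1-\nu/2}.$$
The last two terms have expectation of order $(T-t)^{1-\nu/2}$, which vanishes as $t\to T$. Hence $g(X_T)=Y_T\ge g^*(X_T)$ almost surely, that is, $g=g^*$ almost everywhere.

Finally, if $g$ is the indicator function of a dense open set of finite measure, then $g$ is lower semi-continuous and $g^*\equiv1$, while $g=0$ on a set of positive measure.\cqfd

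\end{document}
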